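\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cr}{\mathcal{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Fattening of the cross]{A sharp criterion for the fattening of the cross\\ under nonlocal curvature flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the evolution of the cross $\{x_1x_2\ge0\}\subset\R^n$ by the nonlocal curvature of a nonnegative radial kernel $K$. Let $\lambda(r):=\sup_{\rho\ge r}\rho^{-2}\int_{B_\rho}|x|K(x)\,dx$. For $n\ge3$ and every admissible kernel, we prove that the cross fattens instantly if $\int_0^1\frac{dr}{r\lambda(r)}$ converges, and does not move at all if this integral diverges.

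In the plane, convergence implies fattening for every admissible kernel. The converse holds for all radially nonincreasing kernels, and more generally under a reverse H\"older condition with exponent $p>1.3903\ldots$. For these kernels this closes the gap between the fattening and nonfattening theorems of Cesaroni, Dipierro, Novaga and Valdinoci.

We also show that the planar converse is false for $p<1.3797\ldots$. For the kernel $(|x|-1)^{-\alpha}\chi_{\{1<|x|<2\}}$, which vanishes near the origin, the cross fattens exactly when $\alpha>(\sqrt6-1)/2$. Moreover, enlarging a kernel can suppress fattening.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A level set which moves by its curvature may acquire interior points. This is called fattening, and it signals that the geometric evolution is not unique. For the classical curvature flow the basic example is the cross, see \cite{ES}. For nonlocal curvature flows, Cesaroni, Dipierro, Novaga and Valdinoci \cite{CDNV} discovered that the behavior of the cross depends on the interaction kernel. They gave one sufficient condition for fattening and another for its absence. The aim of this paper is to find the exact condition.
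\medskip

We first describe the setting. Let $n\ge2$. All our kernels satisfy
\begin{equation}\label{adm}
K(x)=K_0(|x|)\ge0,\qquad 0<\int_{\R^n}\min\{1,|x|\}\,K(x)\,dx<+\infty .
\end{equation}
The $K$-curvature of a set $E$ at a point $x$ is
\[
H^K_E(x):=\lim_{\delta\searrow0}\int_{\R^n\setminus B_\delta(x)}\big(\chi_{\R^n\setminus E}(y)-\chi_E(y)\big)K(x-y)\,dy .
\]
The motion with inner normal velocity $H^K$ is described by the level set equation
\begin{equation}\label{lse}
\partial_tU+|DU|\,H^K_{\{U(\cdot,t)\ge U(x,t)\}}(x)=0,
\end{equation}
whose viscosity theory was developed in \cite{I,CMP} and is recalled in Appendix~\ref{app}. We consider the cross
\[
\Cr:=\{x\in\R^n:\ x_1x_2\ge0\}.
\]
From now on $U$ is the solution of \eqref{lse} whose initial datum is the signed distance from $\partial\Cr$, positive inside $\Cr$ and truncated at $\pm1$. We set $\Sigma(t):=\{U(\cdot,t)=0\}$. By symmetry, $\Sigma(t)\supseteq\partial\Cr$.

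\begin{definition}
The cross \emph{fattens} if $\Sigma(t)$ has interior points for every $t>0$. It is \emph{pinned} if $\Sigma(t)=\partial\Cr$ for every $t>0$.
\end{definition}

For $n=2$, it is proved in \cite[Section 1.1]{CDNV} that fattening occurs at small times if
\begin{equation}\label{old1}
\int_0^1\frac{dr}{\Psi(r)}<+\infty,\qquad \Psi(r):=\int_{B_{r/4}(7r/4,0)}K(x)\,dx,
\end{equation}
and $K$ satisfies a further positivity assumption near the origin. It is also proved there that the cross is pinned if $K_0\le K_1$, with $K_1$ nonincreasing and
\begin{equation}\label{old2}
\int_0^1\frac{dr}{\Phi(r)}=+\infty,\qquad \Phi(r):=\int_{[-r,r]\times\R}K_1(|x|)\,dx<+\infty .
\end{equation}
See \cite{D} for a survey, and \cite{CN} for later nonfattening results on strongly $K$-mean convex sets. We know of no improvement of \eqref{old1} or \eqref{old2}. The two conditions are not complementary, even for monotone kernels.

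\subsection{The criterion}
We define
\[
M(\rho):=\int_{B_\rho}|x|K(x)\,dx,\qquad
\lambda(r):=\sup_{\rho\ge r}\frac{M(\rho)}{\rho^2},\qquad
\Lambda(r):=\int_0^r\frac{d\rho}{\rho\,\lambda(\rho)} .
\]
One can think of $\lambda(r)$ as the exponential growth rate of a perturbation of the cross of size $r$. In the plane we also use
\[
k_p(\rho):=\rho\left(\frac1\rho\int_\rho^{2\rho}K_0^p\right)^{1/p},\qquad
\lambda_p(r):=\lambda(r)+\sup_{\rho\ge r}k_p(\rho),\qquad
p_1:=\frac{7+\sqrt{17}}8=1.3903\ldots
\]
Our main result is the following dichotomy.

\begin{theorem}\label{main}
Assume \eqref{adm} and one of the following:
\begin{itemize}
\item[(a)] $n\ge3$;
\item[(b)] $n=2$ and $K_0$ is nonincreasing;
\item[(c)] $n=2$ and, for some $p>p_1$ and $C>0$,
\begin{equation}\label{RH}
k_p(\rho)\le C\lambda(\min\{\rho,1\})\qquad\text{for all }\rho>0 .
\end{equation}
\end{itemize}
Then the cross fattens if $\Lambda(1)<+\infty$, and it is pinned if $\Lambda(1)=+\infty$.
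\end{theorem}

Condition \eqref{RH} always holds for $p=1$. For $p>1$ it is a weak reverse H\"older inequality, which limits the concentration of $K$ on thin annuli.

Theorem~\ref{main} follows from two planar results. We call $\rho$ a \emph{leading scale} if $M(\rho)=\rho^2\lambda(\rho)$.

\begin{theorem}\label{fat}
Let $n=2$, and assume \eqref{adm} and $\Lambda(1)<+\infty$. Then the cross fattens. More precisely, there are arbitrarily small leading scales, and for every leading scale $\rho$
\[
[-\rho/2,\rho/2]^2\subseteq\Sigma(t)\qquad\text{for all }t\ge C\Lambda(\rho),
\]
where $C$ is an absolute constant.
\end{theorem}

\begin{theorem}\label{pin}
Let $n=2$ and assume \eqref{adm}. If $\int_0^1\frac{dr}{r\lambda_p(r)}=+\infty$ for some $p>p_1$, then the cross is pinned.
\end{theorem}

\begin{remark}
Both conditions of \cite{CDNV} are special cases. Indeed, $\Psi(r)\le \frac{2M(2r)}{3r}\le3r\lambda(r)$, so \eqref{old1} gives $\Lambda(1)<+\infty$, and no positivity assumption is needed. Under \eqref{old2}, both $M(\rho)/\rho^2$ and $k_p(\rho)$ are at most $\Phi(\rho)/\rho$, which is nonincreasing. Hence $r\lambda_p(r)\le2\Phi(r)$. For $K=|x|^{-2-s}$ every scale is leading, and Theorem~\ref{fat} recovers the rate $t^{1/(1+s)}$ of \cite{CDNV}.
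\end{remark}

\begin{remark}
Here are three monotone planar examples which satisfy neither \eqref{old1} nor \eqref{old2}.
\begin{itemize}
\item If $K=|x|^{-1}|\log|x||^b$ near the origin, with $0<b\le1$, then $\lambda(r)\asymp|\log r|^b$ and the cross is pinned. For $b>1$ it fattens.
\item If $K=\sum_j3^jr_j^{-1}\chi_{B_{r_j}}$ with $r_j=e^{-2^j}$, then $\lambda(r_j)\ge3^j$ and the cross fattens. Here \eqref{old1} fails because $\Psi(r)\le C3^jr^2/r_j$ for $r\ge r_{j+1}$.
\item If $K=\sum_jr_j^{-2}\chi_{B_{r_j}}$ with $r_1=1/2$ and $r_{j+1}=e^{-1/r_j}$, then $\lambda(\sqrt{r_{j+1}})\le C/r_j$ and the cross is pinned, although $K\notin L^1(\R^2)$.
\end{itemize}
\end{remark}

\subsection{Kernels which are singular along a circle}
In view of case (a), one may expect Theorem~\ref{main} to hold for all planar kernels. This is false. For $\alpha\in(0,1)$ let
\[
K^\alpha(x):=(|x|-1)^{-\alpha}\,\chi_{\{1<|x|<2\}},\qquad \alpha_*:=\frac{\sqrt6-1}2=0.7247\ldots
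\]
For these kernels $\lambda$ is bounded, so $\Lambda(1)=+\infty$.

\begin{theorem}\label{ring}
Let $n=2$.
\begin{itemize}
\item[(i)] For $K=K^\alpha$, the cross fattens if $\alpha>\alpha_*$ and is pinned if $\alpha\le\alpha_*$.
\item[(ii)] For $K=K^\alpha+\chi_{B_1}$, the cross is pinned if $\alpha<3/4$.
\end{itemize}
\end{theorem}

Thus planar fattening is not determined by the kernel near the origin. Taking $\alpha\in(\alpha_*,3/4)$, we see that it is not monotone in the kernel either. No condition which is preserved when $K$ increases can therefore characterize it among all planar kernels.

Since $K^\alpha$ satisfies \eqref{RH} for $p<1/\alpha$, Theorems~\ref{main}(c) and~\ref{pin} fail for every $p<1/\alpha_*=1.3797\ldots$. We do not know whether they hold in the remaining range $1/\alpha_*\le p\le p_1$.
\medskip

As in \cite{CDNV}, the proofs compare the flow with perturbed crosses. The barriers there are built from squares and translated quadrants, while ours depend on the kernel. In Section~\ref{secfat} we spread a small perturbation along the axes and then amplify it, which gives Theorem~\ref{fat}. In Section~\ref{secpin} we prove Theorem~\ref{pin} with barriers which are thicker where the kernel concentrates. Section~\ref{secmain} deduces Theorem~\ref{main}, and Section~\ref{secring} proves Theorem~\ref{ring}. The comparison tools are collected in Appendix~\ref{app}.

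\subsubsection*{Notation}
Outside Section~\ref{secmain} we work in $\R^2$. We write $\|y\|:=\max\{|y_1|,|y_2|\}$ and $d(y):=\min\{|y_1|,|y_2|\}$, so that $d$ is the distance from the axes. A number is dyadic if it is an integer power of $2$. The positive constants $c$, $C$ may change from line to line.

\section{Spreading of small perturbations and proof of Theorem~\ref{fat}}\label{secfat}

Fix $\e\in(0,1)$ and let $F(t):=\{U(\cdot,t)\ge\e\}$. We say that $D\subseteq\Cr$ is \emph{cleared at time $t$} if $D\cap F(s)=\varnothing$ for all $s\ge t$. By Lemma~\ref{contact}, the set $\Cr\cap\{d<\e\}$ is cleared at time $0$, and being cleared is preserved by $y\mapsto-y$ and by the exchange of coordinates. Moreover $U\ge0$ in $\Cr$, and $U$ is odd in each coordinate. Hence
\begin{equation}\label{goal}
\text{if $[0,r]^2$ is cleared at time $t$ for every $\e$, then $[-r,r]^2\subseteq\Sigma(s)$ for all $s\ge t$.}
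\end{equation}
All constants in this section are absolute. The main step is the following.

\begin{proposition}\label{grow}
Let $\rho$ be a leading scale and $0<r\le\rho/2$. If $[0,r]^2$ is cleared at time $t$, then $[0,\rho/2]^2$ is cleared at time $t+C\log(\rho/r)/\lambda(\rho)$.
\end{proposition}

Our barriers displace only the horizontal arms of the cross. Given $u:[0,+\infty)\to[0,+\infty)$, let
\[
G_u:=\{y\in\Cr:\ |y_2|\ge u(|y_1|)\}.
\]
If $x>0$ and $u$ is smooth near $x$, then
\begin{equation}\label{graph}
H^K_{G_u}(x,u(x))=2\int_0^{+\infty}\int_{v_-(z_1)}^{v_+(z_1)}K(z)\,dz_2\,dz_1,
\end{equation}
where the inner integral is oriented and
\[
v_-(z_1):=u(x)-u(x+z_1),\qquad
v_+(z_1):=\begin{cases}u(x-z_1)-u(x)&\text{if }z_1<x,\\ u(z_1-x)+u(x)&\text{if }z_1>x.\end{cases}
\]
To see this, remove a small disc from the kernel and integrate on vertical lines. Since $K$ is even in each variable, the lines $y_1=x-z_1$ and $y_1=x+z_1$ contribute $2\int_0^{v_+}K\,dz_2$ and $-2\int_0^{v_-}K\,dz_2$ respectively. One can pass to the limit thanks to the following estimate, valid for every line $\Pi$ through the origin:
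\begin{equation}\label{parab}
\int_{B_R\cap\{\operatorname{dist}(z,\Pi)\le k|z|^2\}}K(z)\,dz\le\int_0^R2\pi k\rho^2K_0(\rho)\,d\rho=kM(R).
\end{equation}

\begin{lemma}\label{sweep}
Let $\psi$ be smooth on $\R\times[0,\tau]$, with $\partial_s\psi\ge0$. Suppose that the sets
\[
Z_s:=\{y_1\ge0,\ 0\le y_2\le\psi(y_1,s)\}
\]
are compact, and that $Z_0$ and $D$ are cleared at time $t$. Assume that, for all $s\in(0,\tau]$ and $u:=\psi(\cdot,s)_+$,
\[
H^K_{G_u\setminus D}(x,u(x))>\partial_s\psi(x,s)\qquad\text{whenever $x>0$ and $u(x)>0$.}
\]
Then $Z_\tau$ is cleared at time $t+\tau$.
\end{lemma}

\begin{proof}
Let $t'\ge t$. If $F(t'+s)$ meets $Z_s$ for some $s$, by compactness there is a first such $s$, and $s>0$. By Lemma~\ref{contact}(i)--(ii), the common points lie on the graph of $u$ in the open quadrant, and $F(t'+s)\subseteq G_u\setminus D$. This contradicts Lemma~\ref{contact}(iii) with $g=y_2-\psi$.
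\end{proof}

We now normalize the kernel. If $\rho$ is a leading scale, then $U(\rho x,t/\lambda(\rho))$ solves \eqref{lse} for the kernel $\rho K(\rho x)/\lambda(\rho)$. The rescaled sets satisfy Lemma~\ref{contact} with $\e/\rho$ in place of $\e$. So, in proving Proposition~\ref{grow}, we may assume that
\begin{equation}\label{norm}
\rho=1,\qquad M(1)=1,\qquad M(R)\le R^2\quad\text{for }R\ge1 .
\end{equation}
Choose $\sigma_0\in(0,1)$ with $M(\sigma_0)=1/2$. As in the rising sun lemma, let $\sigma$ maximize $M(R)+\sigma_0/(4R)$ on $[\sigma_0/2,1]$. This function is at most $1$ on $[\sigma_0/2,\sigma_0]$ and exceeds $1$ at $R=1$, so $\sigma>\sigma_0$. For $0<\delta\le\sigma_0/2$, maximality gives $M(\sigma)-M(\sigma-\delta)\ge\sigma_0\delta/(4\sigma^2)$. Therefore
\begin{equation}\label{good}
\int_{\sigma-\delta}^\sigma K_0\ge\frac{\delta^2}{8\pi\sigma^4}.
\end{equation}
A cleared set thus acts on points at distance about $\sigma$, in the following way.

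\begin{lemma}\label{bump}
Assume \eqref{norm}. Let $0<\eta\le\delta\le\sigma_0/2$ and $x_0\in[0,4]$, and let $D\subseteq\Cr\cap\{|y_2|\ge\eta/4\}$ be closed and cleared at time $t$. Suppose that every circle with center in $[x_0-\delta,x_0+\delta]\times[0,\eta/4]$ and radius in $[\sigma-\delta,\sigma]$ meets $D$ in a set of length at least $\eta/4$. Then $\{x_0\}\times[0,\eta']$ is cleared at time $t+\delta^2$, where $\eta':=10^{-4}(\delta/\sigma)^4\eta$.
\end{lemma}

\begin{proof}
Let $k:=\eta'/\delta^2$ and $\psi(x,s):=k\,(s-(x-x_0)^2)$ for $s\in[0,\delta^2]$. Consider a point $P=(x,u(x))$ as in Lemma~\ref{sweep}. For $z_1>x$ we have $v_+\ge u(x)\ge v_-$. For $z_1<x$ we have $|v_\pm|\le\eta'$ and, since $u\ge\psi(\cdot,s)$,
\[
v_+\ge-u'(x)z_1-kz_1^2,\qquad v_-\le-u'(x)z_1+kz_1^2 .
\]
By \eqref{graph}, \eqref{parab} and \eqref{norm}, $H^K_{G_u}(P)\ge-2kM(5)\ge-50k$. Since $D\subseteq G_u$, \eqref{good} gives
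\[
H^K_{G_u\setminus D}(P)=H^K_{G_u}(P)+2\int_DK(P-y)\,dy\ge-50k+\frac{\eta\delta^2}{16\pi\sigma^4}=\Big(\frac{10^4}{16\pi}-50\Big)k>k .
\]
The set $Z_0$ lies on an axis, so Lemma~\ref{sweep} applies.
\end{proof}

\begin{lemma}\label{spread}
Assume \eqref{norm}. Let $0<\ell\le3\sigma_0$ and $0<\eta\le\ell/100$. If $[0,\ell]\times[0,\eta]$ is cleared at time $t$, then $[0,\ell']\times[0,c(\ell/\sigma)^8\eta]$ is cleared at time $t+1$, where $c=10^{-24}$ and
\[
\ell':=\begin{cases}\sqrt{\ell\sigma}&\text{if }\ell<0.6\,\sigma,\\ 1.2\,\ell&\text{if }\ell\ge0.6\,\sigma.\end{cases}
\]
\end{lemma}

\begin{proof}
Let $\delta:=\ell/100$. We first use Lemma~\ref{bump} with $D:=\Cr\cap\{|y_1|\le\ell,\ \eta/4\le|y_2|\le\eta\}$ and any $x_0\ge0$ such that $|x_0-\sigma|\le0.9\ell$. Consider a circle as in that lemma, with center $P$ and radius $R$. For $h\in[\eta/2,3\eta/4]$, it contains the two points
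\[
\big(P_1-\sqrt{R^2-h^2},\ P_2\pm h\big).
\]
Their common abscissa has modulus at most $0.9\ell+3\delta<\ell$. Their ordinates have opposite signs, and moduli in $[\eta/4,\eta]$. So one of the two points is in $D$, and the circle meets $D$ in length at least $\eta/4$. Hence
\begin{equation}\label{step1}
\{y_1\ge0,\ |y_1-\sigma|\le0.9\ell,\ 0\le y_2\le\eta'\}\quad\text{is cleared at time }t+\delta^2 .
\end{equation}
If $\ell\ge0.6\sigma$, then $\sigma-0.9\ell\le\ell$ and $\sigma+0.9\ell\ge1.2\ell$, and we are done.

Let $\ell<0.6\sigma$. Exchanging coordinates in \eqref{step1}, we see that $D':=[0,\eta']\times[\sigma-0.9\ell,\sigma+0.9\ell]$ is cleared at time $t+\delta^2$. Take $0\le x_0\le\sqrt{\ell\sigma}$ and $P\in[x_0-\delta,x_0+\delta]\times[0,\eta'/4]$. Every point of the top side of $D'$ is at distance more than $\sigma$ from $P$. Every point of the bottom side is at distance at most
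\[
\sqrt{\ell\sigma+(\sigma-0.9\ell)^2}+3\delta\le\sqrt{\sigma^2-0.3\,\ell\sigma}+3\delta<\sigma-\delta .
\]
So each circle centered at $P$ with radius in $[\sigma-\delta,\sigma]$ meets every vertical segment of $D'$. We conclude by Lemma~\ref{bump}, applied with $D'$ and $\eta'$.
\end{proof}

Once the perturbation has width $3\sigma_0$, a convex traveling wave amplifies it.

\begin{lemma}\label{wave}
Assume \eqref{norm} and let $\eta\in(0,1/2)$. If $[0,3\sigma_0]\times[0,\eta]$ is cleared at time $t$, then $[0,1/2]^2$ is cleared at time $t+C\log(1/\eta)$.
\end{lemma}

\begin{proof}
Let $\eta_1:=e^{-3}\eta$ and
\[
\psi(x,s):=\eta_1(e^{b(s)-x}-1),\qquad b(s):=3\sigma_0+s/200,
\]
up to the time $\tau$ at which $b(\tau)=\log(1/\eta_1)$. Then $Z_0\subseteq[0,3\sigma_0]\times[0,\eta]$ and $Z_\tau\supseteq[0,1/2]^2$.

Fix $0<x<b=b(s)$, and let $k:=\eta_1e^{b-x}\le1$. Since $u$ is convex and nonnegative, $v_+\ge v_-$ everywhere. Also $v_-\le k(1-e^{-z_1})$. Let $z_1\le\sigma_0$. If $z_1<x$, then $v_+=k(e^{z_1}-1)$. If $z_1>x$, then $b-x\ge2z_1$, so $v_+\ge u(x)\ge k(1-e^{-2z_1})$. In both cases $v_+\ge k(1-e^{-z_1})+kz_1^2/5$. Thus the domain of integration in \eqref{graph} contains
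\[
S:=\{0<z_1<\sigma_0,\ 0<z_2-k(1-e^{-z_1})<kz_1^2/5\}.
\]
For $R<\sigma_0$, the circle $\partial B_R$ meets the lower boundary of $S$ at a point with $z_1\ge R/\sqrt2$. The function $z_2-k(1-e^{-z_1})-kz_1^2/5$ is $2$-Lipschitz for $0\le z_1\le1$. So, going counterclockwise from that point, the circle stays in $S$ for a length at least $kR^2/20$. Therefore
\[
H^K_{G_u}(x,u(x))\ge\frac k{10}\int_0^{\sigma_0}R^2K_0(R)\,dR=\frac k{40\pi}>\frac k{200}=\partial_s\psi(x,s),
\]
and Lemma~\ref{sweep} applies with $D=\varnothing$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{grow}]
Assume \eqref{norm}. Start from $\ell_0=r$ and $\eta=r/100$, and apply Lemma~\ref{spread} as long as $\ell_j<3\sigma_0$. While $\ell_j<0.6\sigma$ we have $\ell_j/\sigma=(r/\sigma)^{2^{-j}}$, and after that there are at most nine steps. So the number of steps is at most $C\log(1/r)$, and $\prod_j(\ell_j/\sigma)^8\ge cr^{16}$. It follows that $[0,3\sigma_0]\times[0,r^C]$ is cleared at time $t+C\log(1/r)$. Lemma~\ref{wave} completes the proof.
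\end{proof}

\begin{proof}[Proof of Theorem~\ref{fat}]
The function $M(\rho)/\rho^2$ is continuous and vanishes at infinity. So the leading scales form a closed subset of $(0,+\infty)$, and the supremum defining $\lambda(r)$ is attained at one of them. Since $\Lambda(1)<+\infty$, $\lambda$ is unbounded, and there are arbitrarily small leading scales.

Given a leading scale $\rho_0=\rho$, let $\rho_{j+1}$ be the largest leading scale in $(0,\rho_j/2]$. For $r>\rho_{j+1}$ we have $\lambda(r)\le\lambda(\rho_j/2)\le4\lambda(\rho_j)$. Hence
\[
\frac{\log(2\rho_j/\rho_{j+1})}{\lambda(\rho_j)}\le8\int_{\rho_{j+1}}^{\rho_j}\frac{dr}{r\lambda(r)} .
\]
For $j$ large, depending on $\e$, the square $[0,\rho_j/2]^2$ is cleared at time $0$. Applying Proposition~\ref{grow} $j$ times, we find that $[0,\rho/2]^2$ is cleared at time $C\Lambda(\rho)$. This time does not depend on $\e$, and we conclude by \eqref{goal}.
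\end{proof}

\section{Barriers adapted to the kernel and proof of Theorem~\ref{pin}}\label{secpin}

We assume the hypotheses of Theorem~\ref{pin}. They force $\lambda_p$ to be finite, and they persist if $p$ is lowered within $(p_1,+\infty)$. For $\rho\ge1$, $k_p(\rho)$ is bounded and $k_1(\rho)\le C/\rho$. By interpolation, after lowering $p$ we may assume that
\begin{equation}\label{tail}
p_1<p<2,\qquad\sum_{j\ge0}k_p(2^j)<+\infty .
\end{equation}
Let $p':=p/(p-1)$ and $\theta:=1/p-1/2$. The condition $p>p_1$ reads $4p^2-7p+2>0$, that is, $\theta<1/(p'+1)$. So we can fix $\beta$, $\gamma$, $q$ with
\begin{equation}\label{kappa}
0<\beta<\gamma<\frac1q<\frac1{p'},\qquad\kappa:=\frac{2\gamma}{1+\gamma}-2\theta-\beta>0 .
\end{equation}
For an interval $J$ we write $\av v_J:=(|J|^{-1}\int_J|v|^q)^{1/q}$. In this section constants depend on $K$ and on these exponents, but not on the parameter $a\in(0,1]$ below.

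Let $\mu$ be the measure on $(0,+\infty)$ which, on each $[2^j,2^{j+1})$, is the probability measure proportional to $K_0^p\,d\rho$. If $K_0$ vanishes a.e.\ there, we take the uniform one. For $m\ge0$ let
\[
\omega_m(s):=\left(\int e^{-(1+m)|\log(s/\rho)|}\,d\mu(\rho)\right)^{1/q}.
\]
Then $\omega_m$ is nonincreasing in $m$, and
\begin{equation}\label{om}
\omega_0\le C,\qquad\omega_1\ge c,\qquad s|\omega_m'|\le(1+m)\,\omega_m .
\end{equation}
For $s>0$ we set
\[
h(s):=a(1+s^{-\beta}),\qquad N(s):=\Big(\frac s{h(s)}\Big)^{1/(1+\gamma)},\qquad b(s):=h(s)N(s)^\gamma=\frac s{N(s)} .
\]
The functions $N$ and $b$ are increasing, and the logarithmic derivatives of $h$, $N$, $b$ have modulus at most $1/s$. The profile of our barrier is
\begin{equation}\label{prof}
u(s)=u_a(s):=h(s)\int_0^{N(s)}m^{\gamma-1}\omega_m(s)\,dm=b(s)\int_0^1t^{\gamma-1}\omega_{tN(s)}(s)\,dt .
\end{equation}
It is modeled on the Wolff potential of $\mu$, see \cite{HW}. The truncation at $N(s)$ serves to bound its slope.

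\begin{lemma}\label{profile}
The following properties hold.
\begin{itemize}
\item[(i)] $u\le Cb$, $\ u\ge h\,m^\gamma\omega_m$ for $0<m\le N$, and $u_a\ge4u_{a/16}$.
\item[(ii)] $s|u'|\le C(1+N)u$. In particular, $|u'|\le C(1+1/N)$.
\item[(iii)] $\av u_{[0,R]}\le Ch(R)$ for all $R>0$.
\item[(iv)] Let $N(s)\ge1$ and $J_\zeta:=[s-\zeta s,s+\zeta s]$. Then, summing over dyadic $\zeta\le1/4$,
\[
\sum_\zeta\av{(u-u(s))_+}_{J_\zeta}\le Cu(s).
\]
\end{itemize}
\end{lemma}

\begin{proof}
The first two claims in (i) follow from \eqref{om} and the monotonicity of $\omega_m$. When $a$ is divided by $16$, $N$ increases and $b$ is divided by $16^{1/(1+\gamma)}\ge4$, which gives the third. Differentiating the first expression in \eqref{prof}, we get $s|u'|\le u+hN^\gamma\omega_N+(1+N)u$, and (ii) follows from (i).

Now let $s>0$, $\zeta\le1/2$ and $m\ge1/\zeta$. On $J_\zeta$ we have $|\log(s'/s)|\le2\zeta$, so
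\[
\int_{J_\zeta}e^{-(1+m)|\log(s'/\rho)|}\frac{ds'}{s'}\le\frac2m\,e^{-(1+m)(|\log(s/\rho)|-2\zeta)_+}\le\frac Cm\,e^{-(1+1/\zeta)|\log(s/\rho)|}.
\]
Integrating in $d\mu(\rho)$ gives $\av{\omega_m}_{J_\zeta}\le C(m\zeta)^{-1/q}\omega_{1/\zeta}(s)$. Since $\gamma<1/q$, Minkowski's inequality yields
\begin{equation}\label{high}
\av{\int_{1/\zeta}^{+\infty}m^{\gamma-1}\omega_m\,dm}_{J_\zeta}\le C\zeta^{-\gamma}\omega_{1/\zeta}(s)\le C\int_0^{1/\zeta}\zeta\, m^\gamma\omega_m(s)\,dm .
\end{equation}
With $\zeta=1/2$ we obtain $\av u_{[s/2,3s/2]}\le Ch(s)$. This implies (iii), because $\beta q<1$.

We prove (iv). If $\zeta N(s)\le1$, then $|u-u(s)|\le C\zeta N(s)u(s)$ on $J_\zeta$ by (ii), and these terms sum to at most $Cu(s)$. If $\zeta N(s)>1$, we split the first integral in \eqref{prof} at $m=1/\zeta$. For $m\le1/\zeta$, the oscillation of $h\omega_m$ on $J_\zeta$ is at most $C\zeta(1+m)h(s)\omega_m(s)$, by \eqref{om}. For the remaining part we use \eqref{high}. Hence
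\[
\av{(u-u(s))_+}_{J_\zeta}\le Ch(s)\int_0^{1/\zeta}\zeta(1+m)\,m^{\gamma-1}\omega_m(s)\,dm .
\]
Only values $m\le N(s)$ occur here, and the sum of $\zeta(1+m)$ over dyadic $\zeta\le\min\{1,1/m\}$ is at most $4$. This proves (iv).
\end{proof}

\begin{lemma}\label{slice}
Let $I$, $J$ be bounded intervals, $v\ge0$ a function on $J$, $x\in\R^2$ and $\zeta\in(0,1]$. Let $S$ be a measurable subset of $\{y_1\in J,\ |y_2|\le v(y_1),\ |y-x|\in I\}$. Then, for any nonnegative radial kernel $K$,
\[
\int_SK(x-y)\,dy\le C\zeta^{-1/p}\|K_0\|_{L^p(I)}\cdot
\begin{cases}
|J|^{1/p'}\av v_J&\text{if }|y_1-x_1|\ge\zeta|y-x|\text{ on }S,\\[2pt]
|J|\av v_J^{1/p'}&\text{if }|y_2-x_2|\ge\zeta|y-x|\text{ on }S,
\end{cases}
\]
where $C$ depends only on $p$ and $q$.
\end{lemma}

\begin{proof}
In the first case let $S_t$ be the slice of $S$ at height $t$. On it, $y_1\mapsto|y-x|$ is at most two-to-one, with derivative of modulus at least $\zeta$. By H\"older's inequality,
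\[
\int_{S_t}K(x-y)\,dy_1\le(2/\zeta)^{1/p}\|K_0\|_{L^p(I)}|S_t|^{1/p'} .
\]
We have $|S_t|\le|J|\min\{1,(\av v_J/|t|)^q\}$, and we integrate in $t$ using $q>p'$. In the second case we argue on vertical slices, and use $\int_Jv^{1/p'}\le|J|\av v_J^{1/p'}$.
\end{proof}

Define $f_a(y):=d(y)/u_a(\|y\|)$ in the interior of $\Cr$, and $f_a:=0$ elsewhere. If $N(s)\le1$, Lemma~\ref{profile}(i) gives $u(s)\ge cs/N(s)$. Thus $f_a$ is continuous also at the origin, and
\begin{equation}\label{band}
f_a(y)\ge1\quad\Longrightarrow\quad N(\|y\|)\ge c\quad\text{and}\quad u(\|y\|)\ge ch(\|y\|)\ge ca .
\end{equation}

\begin{proposition}\label{curv}
Let $K':=K\chi_{\R^2\setminus B_a}$. If $1\le f_a(x)\le4$ and $E:=\{f_a\ge f_a(x)\}$, then
\[
H^{K'}_E(x)\le C\lambda_p(a)\,u(\|x\|).
\]
\end{proposition}

\begin{proof}
Let $L:=\lambda_p(a)\ge\lambda(1)>0$, so that
\begin{equation}\label{Lp}
\|K_0'\|_{L^p(R,2R)}\le LR^{-1/p'}\qquad\text{for all }R>0 .
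\end{equation}
Here $K_0'$ is the radial profile of $K'$. By symmetry, $x=(X,x_2)$ with $0<x_2\le X$. The set $W:=\Cr\setminus E$ is contained in $\{d(y)\le4u(\|y\|)\}$, apart from the origin. By \eqref{cross}, applied to the part of $K'$ outside $B_r$,
\begin{equation}\label{split}
H^{K'}_E(x)\le\int_{B_r(x)}(\chi_{\R^2\setminus E}-\chi_E)(y)K'(x-y)\,dy+2\int_{W\setminus B_r(x)}K'(x-y)\,dy
\end{equation}
for every $r>0$. Let $W^i:=W\cap\{|y_i|=\|y\|\}$ for $i=1,2$. We call $y\in W^i$ \emph{transversal} if $|y_i-x_i|\ge|y-x|/10$.
\smallskip

\emph{Step 1: transversal points.} Let $R\ge X/8$ be dyadic. By the first case of Lemma~\ref{slice}, with $J=[-10R,10R]$, and by Lemma~\ref{profile}(iii), the transversal points with $R<|y-x|\le2R$ contribute to the last integral in \eqref{split} at most
\[
CR^{1/p'}\|K_0'\|_{L^p(R,2R)}\,h(R).
\]
We sum over $R$. For $R\le1$ we use \eqref{Lp} and $h(R)\le2aR^{-\beta}$, and for $R>1$ we use \eqref{tail}. By \eqref{band}, all transversal points outside $B_{X/4}(x)$ contribute at most $CLh(X)\le CLu(X)$.

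All points of $W\setminus B_{10X}(x)$ are transversal. Let $N_0$ be a large constant, fixed below. If $N(X)\le N_0$, then $u(X)\ge ch(X)\ge cX$, while $\int_{B_{10X}}K'\le CLX$ by \eqref{Lp}. In this case \eqref{split} with $r=10X$ proves the claim.

From now on $N:=N(X)>N_0$ and $r:=X/4$. Let $\zeta_0$ be the smallest dyadic number with
\[
\zeta_0^2\ge N^{-(1+\gamma)}=h(X)/X .
\]
On $(0,11X]$ we have $u\le Cb(X)=CX/N$. Since $\gamma<1$, we can fix $N_0$ so that $\zeta_0\le1/100$ and $4u\le\zeta_0X/2$ on $(0,11X]$. Then the only points of $W\setminus B_{X/4}(x)$ which may fail to be transversal are those of $W^2\cap\{|y_2|\le X/4\}$.
\smallskip

\emph{Step 2: the disc $B_{X/4}(x)$.} Here $E$ coincides with $\{y_2\ge f_a(x)u(y_1)\}$. Comparing with the half-plane $\{y_2\ge x_2\}$, we bound the first integral in \eqref{split} by $2\int_SK'$, where
\[
S:=\{z\in B_{X/4}:\ 0\le z_2\le4(u(X+z_1)-u(X))_+\}.
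\]
By Lemma~\ref{profile}(ii), $|z_1|\ge c|z|$ on $S$. We apply Lemma~\ref{slice} and \eqref{Lp} in each annulus $\zeta X/2<|z|\le\zeta X$, with $\zeta\le1/4$ dyadic. Lemma~\ref{profile}(iv) then gives $\int_SK'\le CLu(X)$.
\smallskip

\emph{Step 3: the vertical arms near the origin.} Here the circles centered at $x$ are almost tangent to $W$. For dyadic $\zeta\in[\zeta_0,1/4]$, let
\[
Y_\zeta:=W^2\cap\{|y_2|\le\zeta X\},\qquad m:=\zeta^{-2/(1+\gamma)}\in[1,N].
\]
On $Y_\zeta$ we have $\big||y-x|-X\big|\le CX(N^{-1}+\zeta^2)\le CX/m$. So $|y-x|$ ranges in an interval $I\subseteq[X/2,2X]$ with $\mu(I)\le C\omega_m(X)^q$. We use the definition of $\mu$, then $q>p$ and $\omega_m\le C$, and finally Lemma~\ref{profile}(i). This gives
\[
\|K_0'\|_{L^p(I)}\le CLX^{-1/p'}\mu(I)^{1/p}\le CLX^{-1/p'}\omega_m(X)\le CLX^{-1/p'}\frac{u(X)}{h(X)}\,\zeta^{2\gamma/(1+\gamma)} .
\]
In the first inequality we used that $X\ge10^4h(X)\ge4a$. Also, $\av u_{[0,\zeta X]}\le C\zeta^{-\beta}h(X)$ by Lemma~\ref{profile}(iii).

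We apply Lemma~\ref{slice} with the coordinates exchanged. If $\zeta>\zeta_0$, then $|y_2-x_2|\ge c\zeta|y-x|$ on $Y_\zeta\setminus Y_{\zeta/2}$, and the first case gives
\[
\int_{Y_\zeta\setminus Y_{\zeta/2}}K'(x-y)\,dy\le CLu(X)\,\zeta^{-\frac1p+\frac{2\gamma}{1+\gamma}+\frac1{p'}-\beta}=CLu(X)\,\zeta^\kappa .
\]
On $Y_{\zeta_0}$ we have $|y_1-x_1|\ge|y-x|/2$, and the second case gives
\[
\int_{Y_{\zeta_0}}K'(x-y)\,dy\le CLu(X)\,\zeta_0^{\frac{2\gamma}{1+\gamma}+1-\frac\beta{p'}}\Big(\frac X{h(X)}\Big)^{1/p}\le CLu(X)\,\zeta_0^\kappa .
\]
Since $\kappa>0$ by \eqref{kappa}, these terms sum to at most $CLu(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pin}]
By \eqref{band} and Lemma~\ref{profile}(ii), at a point $y$ with $1\le f_a(y)\le4$ the local Lipschitz constant of $f_a$ is at most $C/u(\|y\|)\le C/a$. Moreover $\int_{B_a}|z|K\le a^2\lambda_p(a)$. Let $a_j:=16^{-j}$. By Proposition~\ref{curv} and Lemma~\ref{profile}(i), the functions $f_{a_j}$ satisfy the assumptions of Lemma~\ref{inner}, with $K_j''=K\chi_{B_{a_j}}$, $A_j=C/a_j$ and $L_j=C\lambda_p(a_j)$. Finally, since $\lambda_p$ is nonincreasing,
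\[
\sum_{j\ge0}\frac{\log16}{\lambda_p(a_j)}\ge\int_0^1\frac{dr}{r\lambda_p(r)}=+\infty .\qedhere
\]
\end{proof}

\section{Projected kernels and proof of Theorem~\ref{main}}\label{secmain}

\begin{proof}[Proof of Theorem~\ref{main}]
In case (c) we have $\lambda\le\lambda_p\le C\lambda$ on $(0,1]$, and Theorems~\ref{fat} and~\ref{pin} give the result. Case (b) is contained in (c), because then $k_p(\rho)\le\rho K_0(\rho)\le M(\rho)/\rho^2$.

Let $n\ge3$. Write $z=(z',z'')\in\R^2\times\R^{n-2}$ and define
\[
\tilde K(z'):=\int_{\R^{n-2}}K(z',z'')\,dz'' .
\]
This planar kernel satisfies \eqref{adm}, and we mark its associated quantities with a tilde. By uniqueness and translation invariance, $U$ does not depend on $x''$. If $E\subseteq\R^2$ is smooth near $x'\in\partial E$, then $H^K_{E\times\R^{n-2}}(x)=H^{\tilde K}_E(x')$. Indeed, after subtracting the tangent half-space the integral converges absolutely, and Fubini's theorem applies. Testing with functions of $(x',t)$, we see that $U$ is the solution of the planar problem for $\tilde K$.

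It remains to show that $\tilde\lambda\asymp\lambda$, and that $\tilde K$ satisfies \eqref{RH} with $p=3/2>p_1$. Splitting into dyadic shells, we have
\begin{equation}\label{shell}
\rho\int_{|z|>\rho}\frac{K(z)}{|z|^2}\,dz\le\rho\sum_{j\ge0}\frac{M(2^{j+1}\rho)}{(2^j\rho)^3}\le8\lambda(\rho).
\end{equation}
Projecting the uniform measure of each sphere onto $\R^2$ gives
\begin{equation}\label{proj}
\tilde K_0(r)=\frac{n-2}{2\pi}\int_{|z|>r}\Big(1-\frac{r^2}{|z|^2}\Big)^{\frac{n-4}2}\frac{K(z)}{|z|^2}\,dz .
\end{equation}
Since $(n-4)/2\ge-1/2$, the $L^{3/2}$ average over $r\in(\rho,2\rho)$ of $(1-r^2/s^2)^{(n-4)/2}\chi_{\{r<s\}}$ is bounded uniformly in $s>\rho$. By Minkowski's inequality and \eqref{shell}, $\tilde k_{3/2}(\rho)\le C\lambda(\rho)$.

Finally, $\tilde M(\rho)\ge\int_{B_\rho}|z'|K(z)\,dz=cM(\rho)$. In the other direction, \eqref{proj} and \eqref{shell} give
\[
\tilde M(\rho)\le M(2\rho)+C\rho^3\int_{|z|>2\rho}\frac{K(z)}{|z|^2}\,dz\le C\rho^2\lambda(\rho).
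\]
Hence $\tilde\lambda\asymp\lambda$, and case (c) applies to $\tilde K$.
\end{proof}

\section{Singular rings and proof of Theorem~\ref{ring}}\label{secring}

If $\alpha\le1/2$, then $\lambda_{3/2}$ is bounded for both kernels, and the cross is pinned by Theorem~\ref{pin}. So we assume that $\theta:=\alpha-1/2>0$. Observe that
\begin{equation}\label{crit}
\alpha>\alpha_*\quad\Longleftrightarrow\quad1-\alpha<\theta(1+\theta).
\end{equation}
In this section constants depend only on $\alpha$, and $a>0$ is small.

Fattening comes from a feedback between two distant places. A perturbation near the origin produces a thin spike near $(1,0)$. The spike widens, and then it enlarges the perturbation near the origin. We use the cleared sets of Section~\ref{secfat} and the following tool.

\begin{lemma}\label{path}
Let $K\in L^1(\R^2)$, and let $D$ be cleared at time $t$. Let $\Gamma:[0,\tau]\to\R^2$ be a piecewise affine path with $\Gamma(0)\in\partial\Cr$, such that $|\dot\Gamma|<H^K_{\Cr\setminus D}(\Gamma)$ on each closed affine piece. Then $\{\Gamma(\tau)\}$ is cleared at time $t+\tau$.
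\end{lemma}

\begin{proof}
The function $H^K_{\Cr\setminus D}$ is continuous. So there is $\varrho\in(0,\e)$ such that it exceeds the left speed $|\dot\Gamma(s^-)|$ on the closed disc of radius $\varrho$ about $\Gamma(s)$, for all $s\in(0,\tau]$. Let $t'\ge t$. This disc does not meet $F(t'+s)$ when $s=0$. At a first contact, Lemma~\ref{contact}(ii)--(iii) with $g=|y-\Gamma(s)|-\varrho$ and $G=\Cr\setminus D$ would give a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ring}: fattening]
Let $K=K^\alpha$ with $\alpha>\alpha_*$. By \eqref{crit} there is $\nu\in(\frac1{1+\theta},1)$ with $\nu(1-\alpha)<\theta$. Fix $\eta>0$ such that
\[
\eta<\nu\theta,\qquad\eta\le\nu(1+\theta)-1,\qquad2\eta\le\theta-\nu(1-\alpha).
\]
Let $w:=a^\nu\ge a$ and $b:=a^{1-\eta}w^{\alpha-1}$, so that $b\le a^{1-\theta+\eta}\le\sqrt a$. Define
\[
D_a:=[0,a]\times[0,\sqrt{2a^\nu}],\qquad D':=[1,1+w]\times[0,b].
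\]
We claim that if $D_a$ is cleared at time $t$, then $D_{2a}$ is cleared at time $t+Ca^\eta$.

Let $x=(1+\xi,x_2)\in D'$. If $-y\in[0,a]\times[0,\sqrt{\xi+a}]\subseteq D_a$, then $1\le|x-y|\le1+C(\xi+a)$. Hence
\[
\int_{-D_a}K(x-y)\,dy\ge ca(\xi+a)^{-\theta}\ge ca^{1-\nu\theta}.
\]
On the other hand,
\[
\int_0^{x_2}\int_0^{1+\xi}K(z)\,dz_1\,dz_2\le Cb\,(w+b^2)^{1-\alpha}\le Ca^{1-\eta}.
\]
Since $\eta<\nu\theta$, \eqref{cross} gives $H^K_{\Cr\setminus(-D_a)}(x)\ge ca(\xi+a)^{-\theta}$ on $D'$. We reach any point of $D'$ from $(1,0)$ by moving first upwards and then to the right. By Lemma~\ref{path}, $D'$ is cleared after a time
\[
C\big(b\,a^{\theta-1}+w^{1+\theta}a^{-1}\big)\le Ca^\eta .
\]

Now let $x\in D_{2a}$. For $y\in-D'$ we have $1\le|x-y|\le1+Cw$. The first term in \eqref{cross} vanishes, because $K=0$ in $B_1$. Thus $H^K_{\Cr\setminus(-D')}(x)\ge cbw^{1-\alpha}=ca^{1-\eta}$. Moving horizontally from the vertical axis, we clear $D_{2a}$ after a further time $Ca^\eta$. This proves the claim.

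For $j$ large, $D_{2^{-j}a}$ is cleared at time $0$. Summing a geometric series, we find that $D_a\supseteq[0,a]^2$ is cleared at time $Ca^\eta$, for every $\e$. By \eqref{goal}, the cross fattens.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ring}: pinning]
We treat together case (i) with $\alpha\le\alpha_*$ and case (ii). In both, $\alpha<3/4$, that is, $\theta<1-\alpha$. Let
\[
v(s):=a\big(a+\min\{1,|s-1|\}\big)^{-\theta},\qquad w:=a^{1/(1+\theta)} .
\]
Let $T(y)$ be the infimum of the times needed to reach $y$ from $\overline{\R^2\setminus\Cr}$, moving with speed $v(\|\cdot\|)$. We define $f_a:=T$ in case (i), and
\[
f_a(y):=\max\Big\{T(y),\ \frac{d(y)\chi_\Cr(y)}{Av(\|y\|)}\Big\}
\]
in case (ii), where $A>10$ is chosen below. Dividing $a$ by $16$ divides $v$ by at least $4$, so $f_{a/16}\ge4f_a$. Also, $\min\{f_a,4\}$ is Lipschitz. Let $W:=\Cr\cap\{f_a\le4\}$.

Take $y\in W$ and put $\Delta:=\big|\|y\|-1\big|$. Then
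\begin{equation}\label{reach}
d(y)\le5a^{1-\theta},\qquad\text{and}\qquad d(y)\le10v(\|y\|)\quad\text{if }\Delta\ge20w .
\end{equation}
The first bound follows from $v\le a^{1-\theta}$. If $\Delta\ge20w$, the speed in $B_{\Delta/2}(y)$ is at most $2v(\|y\|)\le2w$. A path which reaches $y$ in time less than $5$ therefore lies in this disc, which gives the second bound.

We claim that
\begin{equation}\label{force}
2\int_WK(x-y)\,dy\le C_1v(\|x\|)\qquad\text{for all }x\in W,
\end{equation}
with $C_1$ independent of $A$, provided that $a$ is small in terms of $A$.

The integral of $K$ on a line at distance $t$ from the origin vanishes for $t>2$. For $t\le2$ it is at most
\[
2+C\int_\R|t^2-1+s^2|^{-\alpha}\,ds\le C|t-1|^{-\theta}.
\]
So the strip $\{|y_i|\le20a\}$ contributes at most $Cv(|x_i|)$ to \eqref{force}. This is at most $Cv(\|x\|)$, because $d(x)$ is small.

By \eqref{reach}, the rest of $W$ lies in $\{\Delta\le1/2\}$ and consists of four pieces, one near each half-axis. Consider one near the horizontal axis; the others are analogous. If $y$ belongs to it and $|y-x|>1$, then $|y_1-x_1|\ge1/4$, since $x$ is close to one of the axes. On horizontal lines we can thus take $|y-x|$ as a variable, with bounded Jacobian, wherever $K^\alpha(x-y)\ne0$. Consequently a slice of measure $\ell\le1$ contributes at most $C\ell^{1-\alpha}$. By \eqref{reach}, the slice at distance $t>20a$ from the axis has measure at most $C(a/t)^{1/\theta}+\ell_0(t)$, where
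\[
\ell_0(t):=40w\,\chi_{\{t\le5a^{1-\theta}\}}\quad\text{in case (i)},\qquad
\ell_0(t):=\min\{40w,\,2(4Aa/t)^{1/\theta}\}\quad\text{in case (ii)}.
\]
Since $\theta<1-\alpha$, we have $\int_{20a}^{+\infty}(a/t)^{(1-\alpha)/\theta}dt\le Ca$. Moreover,
\[
\int_0^{+\infty}\ell_0^{1-\alpha}\,dt\le
\begin{cases}Ca\,w^{1-\alpha-\theta(1+\theta)}&\text{in case (i)},\\ CAa\,w^{1-\alpha-\theta}&\text{in case (ii)}.\end{cases}
\]
This is at most $Ca$, by \eqref{crit} in case (i) and by the smallness of $a$ in case (ii). As $v\ge a/2$, \eqref{force} follows.

We now check the assumptions of Lemma~\ref{inner}, with $K''=0$. Let $1\le f_a(x)\le4$, $E:=\{f_a\ge f_a(x)\}$ and $\xi\in D^+\bar f_a(x)$. If $f_a(x)=T(x)$, then $|\xi|\le1/v(\|x\|)$, because $f_a\ge T$. In this case \eqref{cross} and \eqref{force} give $|\xi|H^K_E(x)\le C_1$.

Otherwise we are in case (ii), and $d(x)\ge Av(\|x\|)$. By \eqref{reach}, $\big|\|x\|-1\big|<20w$. Using $K\ge\chi_{B_1}$ in \eqref{cross}, we get
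\[
H^K_E(x)\le-2d(x)+C_1v(\|x\|)\le0,
\]
if we choose $A\ge C_1$. So Lemma~\ref{inner} applies with $a=16^{-j}a_0$, for a small $a_0$, and $L_j=C_1$.
\end{proof}

\appendix

\section{Level set solutions and comparison tools}\label{app}

An upper semicontinuous function $w$ is a subsolution of \eqref{lse} if the following holds whenever $\phi$ is smooth and $w-\phi$ has a global maximum at $(x,t)$: if $D\phi(x,t)=0$ then $\partial_t\phi(x,t)\le0$, and otherwise
\begin{equation}\label{sub}
\partial_t\phi+|D\phi|\,H^K_{\{\phi(\cdot,t)\ge\phi(x,t)\}}(x)\le0\qquad\text{at }(x,t).
\end{equation}
A function $w$ is a supersolution if $-w$ is a subsolution. We use the following known facts, valid under \eqref{adm}; see \cite{I} and \cite[Appendix A]{CDNV}.
\begin{itemize}
\item[(V1)] A bounded Lipschitz datum has a unique bounded continuous solution, with the same Lipschitz constant in $x$. A bounded subsolution which starts below this solution stays below it.
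\item[(V2)] Continuous nondecreasing functions of solutions are solutions. Upper relaxed limits of uniformly bounded subsolutions are subsolutions. In particular, $\chi_{\{U\ge\e\}}$ is a subsolution.
\item[(V3)] Suppose that the maximum of $w-\phi$ is only taken over the ball of radius $\delta$ about $(x,t)$. Then \eqref{sub} holds after replacing the superlevel set of $\phi$, outside $B_\delta(x)$, with $\{w(\cdot,t)\ge w(x,t)\}$.
\item[(V4)] A ball evolves through concentric balls and has a positive extinction time.
\end{itemize}

From now on $n=2$. If $K$ is radial and integrable, then $H^K_E(x)$ is defined for every measurable $E$ and every $x$. For $x\in\Cr$ and $W\subseteq\Cr$,
\begin{equation}\label{cross}
H^K_{\Cr\setminus W}(x)=-4\int_0^{|x_1|}\int_0^{|x_2|}K(z)\,dz_2\,dz_1+2\int_WK(x-y)\,dy .
\end{equation}
Indeed, $H^K_\Cr(x)=-\int\operatorname{sgn}(x_1+z_1)\operatorname{sgn}(x_2+z_2)K(z)\,dz$, and the even part of $z_i\mapsto\operatorname{sgn}(x_i+z_i)$ is $\operatorname{sgn}(x_i)\chi_{\{|z_i|<|x_i|\}}$.

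\begin{lemma}\label{contact}
Let $\e\in(0,1)$ and $F(t):=\{U(\cdot,t)\ge\e\}$.
\begin{itemize}
\item[(i)] $F(t)\subseteq\Cr\cap\{d\ge\e\}$, and $F(t)$ is invariant under $y\mapsto-y$ and the exchange of coordinates.
\item[(ii)] For every $\varrho>0$ there is $\tau>0$ such that $F(t+s)\subseteq F(t)+\overline{B_\varrho}$ for all $t\ge0$ and $s\in[0,\tau]$.
\item[(iii)] Let $t>0$ and $x\in F(t)$. Let $g$ be smooth near $(x,t)$, with $g(x,t)=0$ and $Dg(x,t)\ne0$. Suppose that $g(y,s)\ge0$ for all $(y,s)$ near $(x,t)$ with $s\le t$ and $y\in F(s)$. Then
\[
H^K_G(x)\le-\frac{\partial_tg(x,t)}{|Dg(x,t)|}
\]
for every measurable $G\supseteq F(t)$ for which the left-hand side exists.
\end{itemize}
\end{lemma}

\begin{proof}
If $\overline{B_\varrho(x)}$ does not meet $F(t)$, then $U(\cdot,t)\le\e'<\e$ on this disc. Comparison with a shrinking disc gives $U(x,t+s)\le\e'$ for $s\le\tau(\varrho)$. This is (ii).

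By (V1), $U$ is $1$-Lipschitz in space, odd in each coordinate, and invariant under their exchange. So $F(t)$ has the stated symmetries and lies in $\{d\ge\e\}$. Since $F(0)\subseteq\Cr$, repeated use of (ii) with $\varrho=\e$ gives $F(t)\subseteq\Cr$. This is (i).

For (iii), let $\vartheta$ be smooth and nondecreasing, and let it vanish exactly on $(-\infty,0]$. On a small compact neighborhood of $(x,t)$ where $|g|<1/2$, let $(y_k,s_k)$ maximize
\[
\chi_{F(s)}(y)-g(y,s)-|y-x|^2-(s-t)^2-k\vartheta(s-t).
\]
The maximum is at least $1$. Hence $y_k\in F(s_k)$ and $\limsup s_k\le t$, and then the assumption on $g$ forces $(y_k,s_k)\to(x,t)$. We apply (V2) and (V3), discard the term $k\vartheta'\ge0$, and estimate the integral on $B_\delta$ by \eqref{parab}. For small fixed $\delta$ and $k\to+\infty$, we get
\[
\int_{|z|>\delta}\big(1-2\chi_{F(s_k)}(y_k+z)\big)K(z)\,dz\le-\frac{\partial_tg(x,t)}{|Dg(x,t)|}+CM(\delta)+o(1),
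\]
where $C$ depends only on $g$. Since $U$ is continuous, $\limsup_k\chi_{F(s_k)}(y_k+z)\le\chi_G(x+z)$. We conclude by Fatou's lemma, and then by letting $\delta\searrow0$.
\end{proof}

The last lemma gives a criterion for pinning. It uses the standard device of sup-convolution over discs to absorb the singular part of the kernel. We write $\bar f:=\min\{4,\max\{1,f\}\}$, and $D^+$ denotes the superdifferential.

\begin{lemma}\label{inner}
For $j\ge0$, let $f_j:\R^2\to[0,+\infty)$ be continuous and positive exactly in the interior of $\Cr$. Assume that $f_{j+1}\ge4f_j$ and that $\bar f_j$ is $A_j$-Lipschitz. Let $K=K_j'+K_j''$, where both kernels are radial and nonnegative and $K_j'\in L^1(\R^2)$. Suppose that, for some $L_j>0$,
\[
A_j^2\int_{\R^2}|z|K_j''(z)\,dz\le L_j\qquad\text{and}\qquad|\xi|\,H^{K_j'}_{\{f_j\ge f_j(y)\}}(y)\le L_j
\]
whenever $1\le f_j(y)\le4$ and $\xi\in D^+\bar f_j(y)$. If $\sum_j1/L_j=+\infty$, then the cross is pinned.
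\end{lemma}

\begin{proof}
We fix $j$ and omit it. For $0\le t\le1/(2L)$, let
\[
\varrho(t):=\frac{1-Lt}A,\qquad w(x,t):=\max_{|y-x|\le\varrho(t)}\bar f(y)-2-Lt .
\]
We claim that $w$ is a subsolution. Let $\phi\ge w$, with equality at $(x,t)$. Let $y=x-\varrho(t)e$, with $|e|\le1$, attain the maximum. For all $y'$, $t'$ and $|e'|\le1$,
\begin{equation}\label{touch}
\phi(y'+\varrho(t')e',t')\ge\bar f(y')-2-Lt',
\end{equation}
with equality at $(y,e,t)$. Put $\xi:=D\phi(x,t)$. Varying $y'$, $e'$ and $t'$ in turn, we find
\[
\xi\in D^+\bar f(y),\qquad\xi\cdot e=-|\xi|,\qquad\partial_t\phi(x,t)=-L-\frac LA|\xi| .
\]
If $\xi=0$ we are done. Otherwise $1\le f(y)\le4$. By \eqref{touch}, the set $G:=\{\phi(\cdot,t)\ge\phi(x,t)\}$ contains both $\{f\ge f(y)\}+x-y$ and the disc $B_{\varrho(t)}(y)$, whose boundary passes through $x$. On the circle of radius $R$ about $x$, the part outside this disc exceeds the part inside by a fraction at most $R/(2\varrho(t))\le AR$ of the whole length. Therefore
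\[
|\xi|H^K_G(x)\le|\xi|H^{K'}_{\{f\ge f(y)\}}(y)+|\xi|A\int_{\R^2}|z|K''(z)\,dz\le L+\frac LA|\xi|,
\]
which proves the claim.

We have $w(\cdot,0)\le\bar f_j-1$, and $w\ge1$ on $\{f_j\ge4\}$ at all times. If $\inf_{\{f_j\ge1\}}U(\cdot,t)>0$, then $w(\cdot,0)\le CU(\cdot,t)_+$ for some $C$. By (V1) and (V2),
\begin{equation}\label{iter}
\inf_{\{f_j\ge4\}}U(\cdot,t+s)>0\qquad\text{for }0\le s\le\frac1{2L_j}.
\end{equation}
Now $\{f_{j-1}\ge1\}\subseteq\{f_j\ge4\}$, and the latter set is at distance at least $3/A_j$ from the axes. So we can start from $t=0$ with any index $j_1$, and iterate \eqref{iter} down to $j_0+1$. This shows that $U>0$ on $\{f_{j_0}\ge1\}$ up to time $\sum_{j=j_0+1}^{j_1}1/(2L_j)$, and hence at all times. The sets $\{f_{j_0}\ge1\}$ exhaust the interior of $\Cr$. Since $U$ is odd in each coordinate, $\Sigma(t)=\partial\Cr$ for all $t>0$.
\end{proof}

\end{document}
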